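\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hI}{\widehat{I}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\sign}{sign}
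\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Large deviation principle for the streams and the maximal flow in first passage percolation with arbitrary capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Give i.i.d.\ capacities of law $G$ to the edges of $\Z^d/n$, $d\geq2$, and let water cross a bounded Lipschitz domain from a source to a sink. Dembin and Théret proved large deviation principles at speed $n^d$ for the admissible streams and for the maximal flow, when $G$ has bounded support and the boundary is piecewise $C^1$. We treat every law $G$ on $[0,\infty)$ and we drop the $C^1$ assumption. The limiting streams may now have a singular part, whose cost is its mass times the critical exponential moment $\theta$ of $G$. The upper deviations of the maximal flow are of volume order if and only if $\theta>0$. For unbounded laws with $\theta=\infty$ we impose a density condition on the source and the sink, and we show that the result can fail without it.

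\section{Introduction}
\subsection{First definitions and main results}
\subsubsection{The environment and the discrete streams}

The model is that of \cite{CTstream,DT}. Let $d\geq 2$ and $\Z_n^d=\Z^d/n$. The nearest-neighbour edges of $\Z_n^d$ carry i.i.d.\ capacities $t(e)$, whose law $G$ is any probability measure on $[0,\infty)$. We discard the trivial case $G=\delta_0$. Let $a$ and $b\in(0,\infty]$ be the infimum and the supremum of the support of $G$. We put $\ell(\beta)=\log\int e^{\beta s}dG(s)$ and
\begin{equation}\label{eq:theta}
\theta=\sup\{\beta\geq0:\ell(\beta)<\infty\}=\liminf_{s\to\infty}-\frac1s\log G([s,\infty))\in[0,\infty]\,.
\end{equation}

\begin{hypo}\label{h1}
The set $\Omega\subset\R^d$ is a bounded connected open set with Lipschitz boundary $\Gamma$. The source $\Gamma^1$ and the sink $\Gamma^2$ are non-empty, relatively open in $\Gamma$, and at positive distance from each other. Writing $\Gamma^*=\Gamma^1\cup\Gamma^2$ and $F=\overline{\Gamma^*}$, we have $\cH^{d-1}(F\setminus\Gamma^*)=0$.
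\end{hypo}

\begin{hypo}\label{h2}
If $b=\theta=\infty$, there is $c>0$ such that $\cH^{d-1}(\Gamma^*\cap B(z,r))\geq c\,r^{d-1}$ for all $z\in F$ and $r\in(0,1)$.
\end{hypo}

Hypothesis \ref{h2} is empty if $G$ has bounded support or if $\theta<\infty$. It holds for every $G$ when $\Gamma^1$ and $\Gamma^2$ are Lipschitz subdomains of $\Gamma$, for instance the bottom and the top of a tilted box.

For $n$ large, and with $d_\infty$ the distance of the norm $\|\cdot\|_\infty$, we set
\begin{gather*}
\Omega_n=\{x\in\Z_n^d:d_\infty(x,\Omega)<1/n\},\qquad \Gamma_n=\{x\in\Omega_n: x\text{ has a neighbour outside }\Omega_n\},\\
\Gamma_n^i=\{x\in\Gamma_n:d_\infty(x,\Gamma^i)<1/n\},\qquad\Gamma_n^*=\Gamma_n^1\cup\Gamma_n^2\,.
\end{gather*}
Let $E_n$ be the set of edges with both endpoints in $\Omega_n$ and at most one in $\Gamma_n^*$.

\smallskip\noindent{\bf Streams.}
Let $(\be_1,\dots,\be_d)$ be the canonical basis. We orient each edge $e$ from $e^-$ to $e^+=e^-+\be_{i(e)}/n$ and call $x_e$ its midpoint. A \emph{stream} on a set of edges is a real function on this set, extended by $0$. A vector $v\in\R^d$ is identified with the constant stream $v_e=v_{i(e)}$. For a stream $f$ and a function $u$ on the vertices,
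\[
\diver f(x)=\sum_{e^-=x}f(e)-\sum_{e^+=x}f(e),\qquad \D u(e)=u(e^+)-u(e^-)\,.
\]
Thus $\sum_ef\,\D u=-\sum_xu\diver f$ if $f$ or $u$ has finite support. The \emph{node law} holds at $x$ if $\diver f(x)=0$. A \emph{circulation} is a stream that satisfies it everywhere. Let $\cZ_n$ be the space of streams on $E_n$ that satisfy the node law outside $\Gamma_n^*$. The random set of \emph{admissible streams} is
\[
\cS_n=\{f\in\cZ_n:|f(e)|\leq t(e)\text{ for all }e\}\,.
\]
The vector measure of a stream, its flow, and the maximal flow are
\[
\mu_n(f)=\frac1{n^d}\sum_ef(e)\,\be_{i(e)}\,\delta_{x_e},\qquad \flow_n(f)=\sum_{x\in\Gamma_n^1}\diver f(x),\qquad\phi_n=\max_{f\in\cS_n}\flow_n(f)\,.
\]

\subsubsection{The limiting objects and the main results}

{\bf The elementary rate function.}
In $\Z^d$, let $\B_L$ be the set of the $dL^d$ edges with $e^-\in\{0,\dots,L-1\}^d$. For $\xi\in\R^d$, let
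\[
X_L(\xi)=\max\Big\{\sum_{e\in\B_L}\xi_ef(e):\ |f|\leq t,\ \diver f=0\text{ on }\{1,\dots,L-1\}^d\Big\}\,.
\]
With $\Theta=\{0\}\cup(-\theta,\theta)^d$, we define
\begin{equation}\label{eq:defI}
\Lambda(\xi)=\lim_{L\to\infty}\frac1{L^d}\log\E\, e^{X_L(\xi)}\quad(\xi\in\Theta),\qquad I(v)=\sup_{\xi\in\Theta}\big(\xi\cdot v-\Lambda(\xi)\big)\quad(v\in\R^d)\,.
\end{equation}
The limit exists by lemma \ref{lem:I}.

\smallskip\noindent{\bf Continuous streams.}
Let $\cX=\R^d$ if $\theta=\infty$, and $\cX=\R^d\setminus F$ if $\theta<\infty$. Let $\cM$ be the space of finite $\R^d$-valued measures on $\cX$ carried by $\{d_\infty(\cdot,\Omega)\leq1\}$, with the weak-$*$ topology given by $C_0(\cX,\R^d)$. For $\theta=\infty$ this is the usual weak topology. For $\theta<\infty$ we disregard the mass that accumulates on $F$, which can be produced by water travelling between nearby vertices of $\Gamma_n^*$. We view $\mu_n(f)$ as an element of $\cM$ by restriction. We write $|\mu|=\sum_i|\mu_i|$ and $\|\mu\|=|\mu|(\cX)$, and we identify a field $\sigma$ with the measure $\sigma\cL^d$.

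The continuous streams form the closed subspace
\[
\Sigma=\Big\{\mu\in\cM:\ \mu\text{ is carried by }\overline\Omega,\ \int\nabla\varphi\cdot d\mu=0\text{ for all }\varphi\in C_c^\infty(\R^d\setminus F)\Big\}\,.
\]
Fix $\varphi_0\in C_c^\infty(\R^d)$ equal to $0$ near $\overline{\Gamma^1}$ and to $1$ near $\overline{\Gamma^2}$, and put $\flow(\mu)=\int\nabla\varphi_0\cdot d\mu$. This functional is continuous on $\cM$, and on $\Sigma$ it does not depend on $\varphi_0$. If $\mu$ is carried by $\overline\Omega$ and has Lebesgue decomposition $\mu=\sigma\cL^d+\mu^s$, we set
\begin{equation}\label{eq:defhI}
\hI(\mu)=\int_\Omega I(\sigma)\,d\cL^d+\theta\,\|\mu^s\|\qquad(\text{with }\infty\cdot0=0)\,.
\end{equation}
Let $\widetilde I=\hI$ on $\Sigma$ and $\widetilde I=\infty$ on $\cM\setminus\Sigma$. As in \cite{DT}, we study the subadditive set function
\[
\Prb_n(A)=\Prb\big(\exists f\in\cS_n:\mu_n(f)\in A\big)\,.
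\]

\begin{thm}[Large deviation principle for the streams]\label{thm:streams}
Let $G$ be arbitrary and assume hypotheses \ref{h1} and \ref{h2}. The function $\widetilde I$ is convex and lower semi-continuous. For every open set $O\subset\cM$ and every compact set $K\subset\cM$,
\[
\liminf_{n\to\infty}\frac1{n^d}\log\Prb_n(O)\geq-\inf_O\widetilde I,\qquad\limsup_{n\to\infty}\frac1{n^d}\log\Prb_n(K)\leq-\inf_K\widetilde I\,.
\]
If $\theta>0$, then $\widetilde I$ is a good rate function and the upper bound holds for all closed sets.
\end{thm}

For $\lambda\geq0$ let
\[
J(\lambda)=\inf\{\hI(\mu):\mu\in\Sigma,\ \flow(\mu)=\lambda\}\,.
\]
For a compact convex set $\cW\ni0$, let
\[
\phi(\cW)=\max\{\flow(\sigma):\sigma\in\Sigma\cap L^\infty,\ \sigma(x)\in\cW\text{ a.e.}\}\,.
\]
We put $\kappa_\Omega=\phi([-1,1]^d)$. When $\theta>0$ we also put $\phi_\Omega=\phi(\cW_\nu)$, where $\cW_\nu$ is the convex set whose support function is the flow constant $\nu$ (see section \ref{sec:back}). Finally, $d_\Omega$ is the smallest $\ell^1$-length of a curve joining $\overline{\Gamma^1}$ to $\overline{\Gamma^2}$ in $\overline\Omega$.

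\begin{thm}[Large deviation principle for the maximal flow]\label{thm:flow}
Let $G$ be arbitrary and assume hypotheses \ref{h1} and \ref{h2}. The sequence $(\phi_n/n^{d-1})$ satisfies a large deviation principle at speed $n^d$. Its rate function $\widetilde J$ is infinite on $[0,a\kappa_\Omega)$ and equal to $J$ on $[a\kappa_\Omega,\infty)$. Moreover:
\begin{enumerate}[(i)]
\item $J$ is convex, non-decreasing, finite on $[0,b\kappa_\Omega)$ and infinite on $(b\kappa_\Omega,\infty)$. For every $\lambda\neq b\kappa_\Omega$,
\[
\lim_{n\to\infty}\frac1{n^d}\log\Prb(\phi_n\geq\lambda n^{d-1})=-J(\lambda)\,.
\]
\item $J(\lambda)/\lambda\to\theta\,d_\Omega$ as $\lambda\to\infty$.
\item If $\theta>0$, then $\widetilde J$ is good, and $J(\lambda)>0$ if and only if $\lambda>\phi_\Omega$. If $\theta=0$, then $J\equiv0$.
\end{enumerate}
\end{thm}

One would like hypothesis \ref{h1} to suffice for every $G$. It does not, even under the geometric assumptions of \cite{DT}.

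\begin{thm}\label{thm:counter}
Let $d=3$ and $G([s,\infty))=\exp(-s^{7/4})$. There are a polyhedron $\Omega$ and sets $\Gamma^1,\Gamma^2$ satisfying hypothesis \ref{h1} for which $(\phi_n/n^{d-1})$ satisfies no large deviation principle at speed $n^d$.
\end{thm}

\begin{rk}
For $\theta=0$, the restriction to compact sets in theorem \ref{thm:streams} cannot be removed in general. Let $f_n$ be a circulation of intensity $n^{2d}$ around one lattice square parallel to $\be_1,\be_2$, placed next to a fixed point of $\Omega$. Testing against a field with non-zero curl shows that the measures $\mu_n(f_n)$ form a closed set, and this set is disjoint from $\Sigma$. Yet $\Prb(f_n\in\cS_n)$ is only polynomially small for a Pareto law.

We do not determine the true speed of the upper deviations when $\theta=0$. Nor do we claim that hypothesis \ref{h2} is the weakest possible condition.
\end{rk}

\subsection{Background}\label{sec:back}

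{\bf The flow constant.}
Suppose that $G$ is integrable and let $u$ be a unit vector. The flow constant $\nu(u)$ is the asymptotic minimal capacity, per unit area, of a cutset spanning a large hyperrectangle normal to $u$. Its homogeneous extension is even and convex \cite{RT}. It is therefore the support function of $\cW_\nu=\{v:v\cdot u\leq\nu(u)\text{ for all unit }u\}$. The constant $\phi_\Omega$ is a continuous maximal flow of the kind studied in \cite{Nozawa,CTstream}. We use the next result only to identify the set $\{I=0\}$.

\begin{thm}[Cerf--Théret \cite{CTlln,CTup}]\label{thm:CT}
Assume that $\theta>0$, that hypothesis \ref{h1} holds, and that $\Gamma$ is contained in finitely many mutually transverse oriented $C^1$ hypersurfaces. Let $\widetilde\phi_\Omega$ be the infimum of $\int_{\partial P\cap\Omega}\nu(n_P)\,d\cH^{d-1}$ over the polyhedral sets $P$ with boundary transverse to $\Gamma$, whose interior contains $\overline{\Gamma^1}$ and whose exterior contains $\overline{\Gamma^2}$. Then $\phi_n/n^{d-1}\to\widetilde\phi_\Omega$ a.s., and $\limsup n^{-d}\log\Prb(\phi_n\geq\lambda n^{d-1})<0$ for every $\lambda>\widetilde\phi_\Omega$.
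\end{thm}

\noindent{\bf Entropy.}
Let $Q$ be a translation invariant law for the capacities on $\Z^d$, and let $H_L(Q)$ be the relative entropy of its restriction to $\B_L$ with respect to $G^{\otimes\B_L}$. The specific entropy $\ent(Q)=\lim_L L^{-d}H_L(Q)$ exists, and it is affine and weakly lower semi-continuous in $Q$ \cite[Chapter 15]{Georgii}. For an event $A$ depending on the capacities in $\B_L$, we have the entropy inequality
\begin{equation}\label{eq:entineq}
-\log\Prb(A)\leq\big(H_L(Q)+\log2\big)/Q(A)\,.
\end{equation}

\noindent{\bf Lipschitz charts.}
The boundary $\Gamma$ is covered by finitely many charts. In each of them, $\Omega$ is the region above a Lipschitz graph for some upward unit vector $\tau$. There is $c>0$ such that, for $x$ in a compact part of the chart and $s>0$ small,
\begin{equation}\label{eq:chart}
x\in\overline\Omega\implies B(x+s\tau,cs)\subset\Omega,\qquad x\notin\Omega\implies B(x-s\tau,cs)\cap\overline\Omega=\emptyset\,.
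\end{equation}
We write $F_r$ for the open $r$-neighbourhood of $F$. The constants $C$ and $c$ may change from line to line.

\subsection{State of the art}

\subsubsection{Maximal flows}
For straight cylinders, Théret \cite{Theret} proved that the volume order limit of the upper tail exists for every $G$, and obtained a large deviation principle when $\theta>0$. Her proof uses the reflection symmetries of the lattice. For other domains and unbounded capacities, theorem \ref{thm:CT} gives the order of the upper deviations but not a rate function.

The closest work is that of Dembin and Théret \cite{DT}. They introduced $\Prb_n$ and proved large deviation principles for the streams and for the maximal flow, with a rate function of the form $\int_\Omega I(\sigma)\,d\cL^d$. They assume that $b<\infty$ and that the domain is as in theorem \ref{thm:CT}. Their principle for the flow also uses their study of lower deviations \cite{DTlower}. Their rate function is restricted to the fields that are limits of discrete streams. Lemma \ref{lem:disc} below shows that this restriction is automatically satisfied.

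To our knowledge, no rate function was known for unbounded capacities outside straight cylinders, even for exponential capacities in a tilted box.

\subsubsection{Random metrics and homogenization}
When the $t(e)$ are passage times, the volume order rate function was constructed by Basu, Ganguly and Sly \cite{BGS} for the point-to-point time, and by Verges \cite{Verges} for the whole metric. Both assume bounded weights. Functionals of vector measures with linear growth, like \eqref{eq:defhI}, appear in the almost sure homogenization of minimum-cost flows by Gladbach, Maas and Portinale \cite{GMP}.

\subsection{Sketch of the proof}

With the definition \eqref{eq:defI}, the upper bound is an exponential Chebyshev inequality. For the lower bound we assemble rare events in small cubes, as in \cite{BGS,DT}. In \cite{DT} the cubes are connected by corridors of nearly maximal capacity, which are not available when $b=\infty$. We proceed in three steps instead.

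First, the variational principle for $\Lambda$ produces an ergodic environment carrying a stationary stream. By linear programming duality, we modify this stream in a large cube so that it equals its mean outside the cube. On each edge, the new value stays almost between the old value and the mean. The cubes then glue without corridors, and no large capacity has to be created.

Second, the glued stream exceeds the capacities slightly in $\ell^1$. The integrality theorem for flows concentrates this excess on few edges, whose capacities we raise to a fixed level.

Third, every continuous stream of finite cost is approximated by bounded ones. Hypothesis \ref{h2} is used only here.

We borrow from \cite{DT} the idea of proving convexity by lamination. Rounding the capacities to a lattice of values is used in \cite{Theret}, for another purpose. Our proofs use no result of \cite{DT,DTlower}.

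\smallskip\noindent{\bf Organization of the paper.}
Section \ref{sec:prop} collects the properties of $I$ and $\hI$. Section \ref{sec:tech} contains the deterministic lemmas. Section \ref{sec:cube} treats the cube. Theorems \ref{thm:streams}, \ref{thm:flow} and \ref{thm:counter} are proved in sections \ref{sec:domain}, \ref{sec:flow} and \ref{sec:counter} respectively.

\section{Properties of the rate function}\label{sec:prop}

Write $\Lambda_L(\xi)=L^{-d}\log\E\,e^{X_L(\xi)}$.

\begin{lem}\label{lem:I}
The limit $\Lambda$ exists and is convex on $\Theta$. The function $I$ is convex, lower semi-continuous and non-negative, and $I(0)=0$. Furthermore:
\begin{enumerate}[(a)]
\item $I(w)\leq I(v)$ whenever $\|w\|_1\leq\|v\|_\infty$;
\item $I(v)\leq-\sum_i\log G([|v_i|,\infty))$, and $I(v)=\infty$ if $\|v\|_\infty>b$;
\item $I(v)\geq\beta\|v\|_1-d\,\ell(\beta)$ for $0<\beta<\theta$;
\item if $\theta<\infty$, then $I(v+w)\leq I(v)+\theta\|w\|_1$.
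\end{enumerate}
\end{lem}

\begin{proof}
The function $X_L$ is convex and $0\leq X_L(\xi)\leq\sum_{\B_L}|\xi_e|t(e)$. So $\Lambda_L$ is convex and
\begin{equation}\label{eq:LambdaL}
0\leq\Lambda_L(\xi)\leq\sum_i\ell(|\xi_i|)\,.
\end{equation}
The set $\B_N$ consists of $\lfloor N/L\rfloor^d$ disjoint translates of $\B_L$ and $O(LN^{d-1})$ other edges. Hence $X_N(\xi)$ is at most a sum of independent copies of $X_L(\xi)$, plus $\sum|\xi_e|t(e)$ over the other edges. This gives $\limsup_N\Lambda_N\leq\Lambda_L$ on $\Theta$, so the limit exists. The first properties of $I$ follow, and (d) is clear from \eqref{eq:defI}.

The $O(L^{d-1})$ edges of $\B_L$ with no endpoint in $\{1,\dots,L-1\}^d$ are not constrained by the node law, and they contribute $O(1/L)$ to $\Lambda_L$. The remaining edges form a set invariant under the symmetries of $[0,L]^d$. Thus $\Lambda$ and $I$ are invariant under signed permutations of the coordinates. If $\|w\|_1\leq\|v\|_\infty$, then $w$ lies in the convex hull of the orbit of $v$, which gives (a).

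If $t(e)\geq|v_e|$ on $\B_L$, then $X_L(\xi)\geq L^d\,\xi\cdot v$. So $\Lambda(\xi)\geq\xi\cdot v+\sum_i\log G([|v_i|,\infty))$, which is the first half of (b). The second half and (c) follow from \eqref{eq:LambdaL}, since $\ell(\beta)\leq b\beta$.
\end{proof}

The next lemma is an instance of the classical duality for convex functionals of measures \cite{Rock}.

\begin{lem}\label{lem:dual}
If $\mu\in\cM$ is carried by $\overline\Omega$, then
\[
\hI(\mu)=\sup\Big\{\int\xi\cdot d\mu-\int_\Omega\Lambda(\xi)\,d\cL^d:\ \xi\in C_c(\cX,\Theta)\Big\}\,.
\]
Consequently $\widetilde I$ is convex and lower semi-continuous. It is good if $\theta>0$.
\end{lem}

\begin{proof}
If $\theta=0$ both sides vanish, so let $0<\beta<\theta$. The supremum is clearly at most $\hI(\mu)$. The function $\Lambda$ is continuous on $[-\beta,\beta]^d$. By Lusin's theorem for $|\mu|+\cL^d|_\Omega$, the supremum does not increase if we also allow Borel functions $\xi$ with values in this cube.

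On a Lebesgue null set carrying $\mu^s$, take $\xi_i=\pm\beta$ according to the sign of $\mu_i^s$. Elsewhere, let $\xi(x)$ nearly maximize $\xi\cdot\sigma(x)-\Lambda(\xi)$ over the cube. Letting $\beta\uparrow\theta$ gives the formula by monotone convergence.

By lemma \ref{lem:I}(c), $\hI(\mu)\geq\beta\|\mu\|-d\,\ell(\beta)\cL^d(\Omega)$. The level sets of $\widetilde I$ are thus closed and bounded in norm, hence compact.
\end{proof}

Let $\varphi\in C_c^\infty(\R^d)$ be locally constant near $F$. Taylor's formula and summation by parts give, for $n$ large and all $f\in\cZ_n$,
\begin{equation}\label{eq:taylor}
\Big|\int\nabla\varphi\cdot d\mu_n(f)+\frac1{n^{d-1}}\sum_{x\in\Gamma_n^*}\varphi(x)\diver f(x)\Big|\leq\frac{C_\varphi}n\|\mu_n(f)\|\,.
\end{equation}
Since $\sum_{\Gamma_n^*}\diver f=0$, the choice $\varphi=\varphi_0$ yields
\begin{equation}\label{eq:flows}
\big|\flow(\mu_n(f))-n^{1-d}\flow_n(f)\big|\leq\frac Cn\|\mu_n(f)\|\,.
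\end{equation}

\section{Technical lemmas}\label{sec:tech}

For a stream $f$ on $\Z_n^d$, let $\widetilde f$ be the step field whose $i$-th coordinate on $x+[0,1/n)^d$ is the value of $f$ on the edge from $x$ to $x+\be_i/n$. Thus $\int\|\widetilde f\|_1\,d\cL^d=n^{-d}\sum|f|$. A function $u$ on the vertices defines a step function $\widetilde u$ in the same way. For a field $\sigma$, we write $\|\sigma\|_{L^\infty}$ for the essential supremum of $\|\sigma(x)\|_\infty$.

\subsection{Restoring the node law}

For $r\in\R$ and $\eta>0$, put $P_\eta(r)=[\min(0,r)-\eta,\ \max(0,r)+\eta]$.

\begin{lem}\label{lem:node}
Let $U$ be a bounded connected Lipschitz domain and let $S_n\subset\Z_n^d$. Let $\cE_n$ be a set of edges of $\Z_n^d$ within distance $O(1/n)$ of $U$, which for $n$ large contains all the edges meeting any given compact subset of $U$. Let $w_n$ be streams on $\cE_n$ such that $(\widetilde w_n)$ is uniformly integrable. Assume that
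\begin{equation}\label{eq:weaknode}
\sum_{\cE_n}w_n\,\D u_n=o(n^{d-1})
\end{equation}
for every uniformly bounded sequence $(u_n)$ with $u_n=0$ on $S_n$ and $\sum_{\cE_n}|\D u_n|=O(n^{d-1})$.

Then for each $\eta>0$ there are streams $c_n$ on $\cE_n$, satisfying the node law outside $S_n$, such that
\begin{equation}\label{eq:conclnode}
c_n(e)\in P_\eta(w_n(e))\ \text{ for all }e\in\cE_n,\qquad\sum_{\cE_n}|c_n-w_n|=o(n^d)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\Delta_n$ be the minimum of $\sum|c-w_n|$ over the streams $c$ on $\cE_n$ with $c(e)\in P_\eta(w_n(e))$ and $\diver c=0$ outside $S_n$. This linear program is feasible, since $c=0$ is allowed. By duality, there is a multiplier $u_n$ vanishing on $S_n$ such that
\begin{equation}\label{eq:LP}
\Delta_n=\sum_{e\in\cE_n}\ \min_{s\in P_\eta(w_n(e))}\big(|w_n(e)-s|+n\,s\,\D u_n(e)\big)\,.
\end{equation}
The choice $s=-\eta\sign\D u_n(e)$ gives $0\leq\sum(|w_n|+\eta)-\eta n\sum|\D u_n|$. Hence $\sum_{\cE_n}|\D u_n|=O(n^{d-1})$.

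Fix $\delta>0$, and a connected Lipschitz domain $U'$, relatively compact in $U$, with $\cL^d(U\setminus U')<\delta$. The total variation of $\widetilde u_n$ in $U'$ is bounded in $n$. By the Poincaré inequality, there are numbers $m_n$ such that $\int_{U'}|\widetilde u_n-m_n|\,d\cL^d$ is bounded. Let $W_n$ be the set of edges of $\cE_n$ with an endpoint where $|u_n-m_n|>K$. We can choose $K=K(\delta)$ so that $|W_n|\leq C\delta n^d$ for $n$ large, with $C$ depending only on $d$.

Let $T(r)=\max(-K,\min(K,r-m_n))$ and $u_n'=T(u_n)-T(0)$. Then $u_n'=0$ on $S_n$ and $|u_n'|\leq2K$. Moreover $\D u_n'(e)=\alpha_e\,\D u_n(e)$, where $\alpha_e\in[0,1]$, and $\alpha_e=1$ outside $W_n$. The choice $s=\alpha_ew_n(e)$ in \eqref{eq:LP} gives
\[
\Delta_n\leq\sum_{W_n}|w_n|+n\sum_{\cE_n}w_n\,\D u_n'\,.
\]
The last term is $o(n^d)$ by \eqref{eq:weaknode}. Letting $\delta\to0$ and using uniform integrability, we get $\Delta_n=o(n^d)$.
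\end{proof}

\begin{lem}[Closing a stream in a cube]\label{lem:close}
Let $w_N$ be circulations on $\Z^d$. Rescale the lattice by $1/N$, and assume that $\widetilde w_N\to0$ weakly in $L^1((0,1)^d)$. Then for each $\eta>0$ there are circulations $c_N$ on $\B_N$ such that $c_N(e)\in P_\eta(w_N(e))$ for all $e\in\B_N$ and $\sum_{\B_N}|c_N-w_N|=o(N^d)$.
\end{lem}

\begin{proof}
We work in $\Z_N^d$, with $U=(0,1)^d$, $\cE_N=\B_N/N$ and $S_N=\emptyset$. A weakly convergent sequence in $L^1$ is uniformly integrable. Let $\chi\in C_c^\infty(U,[0,1])$, and denote by a bar the average over the two endpoints of an edge.

Let $(u_N)$ be as in \eqref{eq:weaknode}. We have $\D(\chi u_N)=\bar\chi\,\D u_N+\bar u_N\,\D\chi$ and $\sum w_N\,\D(\chi u_N)=0$. Therefore
\[
\frac1{N^{d-1}}\sum\bar\chi\,w_N\,\D u_N=-\frac1{N^d}\sum w_N\,\big(\bar u_N\,N\D\chi\big)\,.
\]
The step fields of $\bar u_N\,N\D\chi$ are uniformly bounded. They are relatively compact in $L^1$ by the compactness theorem for $BV$ functions. As $\widetilde w_N$ is weakly null and uniformly integrable, the right hand side tends to $0$.

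So lemma \ref{lem:node} applies to $\bar\chi w_N$. Now $P_\eta(\bar\chi(e) w_N(e))\subset P_\eta(w_N(e))$, and $\limsup N^{-d}\sum_{\cE_N}(1-\bar\chi)|w_N|$ is arbitrarily small for a suitable $\chi$. A diagonal argument concludes.
\end{proof}

\subsection{Discretization of a bounded stream}

\begin{lem}\label{lem:disc}
Assume hypothesis \ref{h1}. Let $\sigma\in\Sigma\cap L^\infty$ and $M>\|\sigma\|_{L^\infty}$. There are $g_n\in\cZ_n$ with $|g_n|\leq M$ and $\widetilde g_n\to\sigma$ in $L^1$.
\end{lem}

\begin{proof}
{\bf Step 1. Smoothing.}
Fix $\delta>0$. Cover $\overline\Omega$ by finitely many open balls $B_j$ of radius less than $\delta$. We take balls of three kinds, and attach to each a vector $y_j$:
\begin{itemize}
\item $\overline{B_j}\subset\Omega$, and $y_j=0$;
\item $B_j$ is centred on $\Gamma\setminus F$, its closure misses $F$ and lies in a chart with upward vector $\tau$, and $y_j=-\tau$;
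\item $B_j$ is centred on $F$, its closure lies in a chart with upward vector $\tau$, and $y_j=\tau$.
\end{itemize}
Choose non-negative $\zeta_j\in C_c^\infty(B_j)$ with $\sum\zeta_j\leq1$ everywhere and $\sum\zeta_j=1$ on $\overline\Omega$. Let $\varrho_r$ denote a mollifier supported in $B(0,r)$. For $s>0$ small, put
\[
\sigma_j^s(x)=(\sigma*\varrho_{s^2})(x+sy_j),\qquad\sigma^s=\sum_j\zeta_j\sigma_j^s\,.
\]
The field $\sigma^s$ is smooth, $\|\sigma^s\|_{L^\infty}\leq\|\sigma\|_{L^\infty}$, and $\sigma^s\to\sigma$ in $L^1$ as $s\to0$.

The distribution $\diver\sigma$ is supported in $F$. So, using \eqref{eq:chart} for the third kind of balls, $\diver\sigma_j^s=0$ on $B_j\cap\overline\Omega$ for all $j$. On $\Omega$ we thus have $\diver\sigma^s=\sum\nabla\zeta_j\cdot\sigma_j^s$, which tends in $L^1(\Omega)$ to $\sum\nabla\zeta_j\cdot\sigma=0$. By \eqref{eq:chart} for the second kind of balls, $\sigma^s$ vanishes in a neighbourhood of $\Gamma\setminus F_\delta$.

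\smallskip\noindent{\bf Step 2. Sampling.}
Let $w_n(e)=\sigma^s(x_e)_e$ for $e\in E_n$. If $x\in\Omega_n\setminus\Gamma_n$, all the edges at $x$ belong to $E_n$, and $\diver w_n(x)=n^{-1}\diver\sigma^s(x)+O(n^{-2})$.

Now let $x\in\Gamma_n\setminus\Gamma_n^*$. The cube $x+(-1/n,1/n)^d$ meets $\Omega$. It also contains the midpoint of an edge leaving $\Omega_n$, which is not in $\Omega$. So it contains a point $y\in\Gamma$, and $y\notin\Gamma^*$ because $x\notin\Gamma_n^*$. For $n$ large, $\diver w_n(x)=0$ unless $y$ lies in the compact set $N_\delta=(\Gamma\setminus\Gamma^*)\cap\overline{F_\delta}$. Since $\cH^{d-1}(\Gamma\cap B(y,1/n))\geq cn^{1-d}$, the number of these exceptional $x$ is at most $Cn^{d-1}(\cH^{d-1}(N_\delta)+o(1))$. Hence
\[
\limsup_{n\to\infty}\frac1{n^{d-1}}\sum_{x\notin\Gamma_n^*}|\diver w_n(x)|\leq\int_\Omega|\diver\sigma^s|\,d\cL^d+CM\cH^{d-1}(N_\delta)\,.
\]
As $\delta\downarrow0$, the set $N_\delta$ decreases to the null set $F\setminus\Gamma^*$.

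By a diagonal argument, there are streams $w_n$ on $E_n$ with $|w_n|\leq\|\sigma\|_{L^\infty}$, $\widetilde w_n\to\sigma$ in $L^1$, and $\sum_{x\notin\Gamma_n^*}|\diver w_n(x)|=o(n^{d-1})$. They satisfy \eqref{eq:weaknode} with $S_n=\Gamma_n^*$. We conclude by lemma \ref{lem:node} with $\eta=M-\|\sigma\|_{L^\infty}$.
\end{proof}

\subsection{Approximation by a bounded stream}

We first evacuate through $\Gamma^*$ a divergence located near $F$. We average over segments, as in Bogovskii's formula \cite{Bog}.

\begin{lem}\label{lem:transport}
Assume hypothesis \ref{h1}. There is $C$ such that the following holds for $r$ small. If $\rho$ is a bounded function vanishing outside $\Omega\cap F_r$, there is a bounded field $g$ vanishing outside $\Omega\cap F_{Cr}$ such that
\[
\diver g=\rho\ \text{ in }\R^d\setminus F,\qquad\int\|g\|_1\,d\cL^d\leq Cr\int|\rho|\,d\cL^d\,.
\]
If the density bound of hypothesis \ref{h2} holds, then in addition $\|g\|_1\leq Cr\,k_r*|\rho|$ a.e., for a probability density $k_r$.
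\end{lem}

\begin{proof}
Partition $\Omega\cap F_r$ into finitely many Borel sets, each contained in a ball $B(z,2r)$ with $z\in F$. Consider one of them, and a chart around $z$ with upward vector $\tau$. The projection of $\Gamma^*\cap B(z,r)$ along $\tau$ has positive area, which we write $r^{d-1}/\alpha_z$. Let $Y$ be a random point of $\Gamma^*\cap B(z,r)$ whose projection is uniform. Let $Z=Y+Tr\tau$, with $T$ independent of $Y$ and uniform on $[A,A+1]$.

Take $A$ large in terms of the Lipschitz constants of the charts. Then for every $y\in\Omega\cap B(z,2r)$, the broken line $y\to Z\to Y$ lies in $\Omega\cap B(y,Cr)$, apart from its endpoint $Y$. Let $\gamma_y$ be the expectation of its tangent vector measure. The mass of $\gamma_y$ is at most $Cr$, and $\diver\gamma_y$ is $\delta_y$ minus the law of $Y$.

The point $Z$ has a density $\omega\leq\alpha_zr^{-d}$. In polar coordinates around $y$, the expected length measure of $[y,Z]$ has at the point $y+s\vartheta$ the density
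\[
s^{1-d}\int_s^{Cr}\omega(y+u\vartheta)\,u^{d-1}du\leq C\alpha_z\,s^{1-d}\,.
\]
The expected length measure of $[Z,Y]$ has density at most $\alpha_zr^{1-d}$. So $\gamma_y$ has a density bounded by $C\alpha_z\|x-y\|_2^{1-d}\,\mathbf 1_{\|x-y\|_2\leq Cr}$.

The field $g=\int\rho(y)\gamma_y\,dy$ has all the required properties. Indeed, the kernel $\|x\|_2^{1-d}\mathbf 1_{\|x\|_2\leq Cr}$ has integral of order $r$, and the density bound makes $\alpha_z$ bounded uniformly in $z$ and $r$.
\end{proof}

\begin{prop}\label{prop:approx}
Assume hypotheses \ref{h1} and \ref{h2}. Let $\mu\in\Sigma$ with $\hI(\mu)<\infty$. There are fields $\sigma_k\in\Sigma\cap L^\infty$ with $\|\sigma_k\|_{L^\infty}<b$, such that $\sigma_k\to\mu$ in $\cM$ and $\limsup\hI(\sigma_k)\leq\hI(\mu)$.
\end{prop}

\begin{proof}
Write $\mu=\sigma\cL^d+\mu^s$. If $b<\infty$, then $\mu^s=0$ and $\|\sigma\|_{L^\infty}\leq b$, and we take $\sigma_k=(1-1/k)\sigma$. Assume from now on that $b=\infty$. Note that $|\mu|(F)=0$, because either $\mu^s=0$ or $F\cap\cX=\emptyset$.

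\smallskip\noindent{\bf Step 1. Cutting off and smoothing.}
Let $\chi_r\in C_c^\infty(F_{r/2},[0,1])$ be equal to $1$ near $F$, with $\|\nabla\chi_r\|_1\leq C/r$. The measure $m=(1-\chi_r)\mu$ satisfies $\hI(m)\leq\hI(\mu)$, and $\diver m=-\nabla\chi_r\cdot\mu$ in all of $\R^d$.

Let $V=\sum\zeta_j\tau_j$, where $\tau_j$ is the upward vector of the $j$-th chart, $\zeta_j\geq0$ is smooth with compact support in that chart, and $\sum\zeta_j>0$ on $\Gamma$. For $s>0$ small, $\Phi=\mathrm{Id}+sV$ is a diffeomorphism of $\R^d$. Applying \eqref{eq:chart} to the translations $s\zeta_j(x)\tau_j$ one after the other, we get $\Phi(\overline\Omega)\subset\Omega$.

Let $\Phi'$ be the Jacobian matrix and $A=\Phi'/\det\Phi'$. Choose $C_1$ such that $\|Av-v\|_1\leq C_1s\|v\|_\infty$ for all $v$. Define $m'$ by
\[
\int\xi\cdot dm'=\frac1{1+C_1s}\int(\xi\circ\Phi)\cdot\Phi'\,dm\,.
\]
Then $(1+C_1s)\diver m'$ is the image of $\diver m$ by $\Phi$. If $v$ is the Lebesgue density of $m$ at $x$, that of $m'$ at $\Phi(x)$ is $Av/(1+C_1s)$. This is a convex combination of $v$ and $w=(Av-v)/(C_1s)$, and $I(w)\leq I(v)$ by lemma \ref{lem:I}(a). The mass of the singular part grows at most by a factor $1+Cs$. Hence $\hI(m')\leq(1+Cs)\hI(\mu)$.

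Take $s=r^2$, and let $\sigma^r\in C_c^\infty(\Omega,\R^d)$ be a mollification of $m'$ at a sufficiently small scale, at most $r^2$. Mollification does not increase $\hI$, by Jensen's inequality and lemma \ref{lem:I}(d). Since $|\mu|(F_r)\to0$, we obtain
\[
\sigma^r\to\mu\ \text{ in }\cM,\qquad\limsup_{r\to0}\hI(\sigma^r)\leq\hI(\mu)\,.
\]
The function $\rho^r=\diver\sigma^r$ is supported in $\Omega\cap F_r$, and $r\int|\rho^r|\,d\cL^d\leq C|\mu|(F_r)$. Let $g^r$ be the field that lemma \ref{lem:transport} associates with $\rho^r$. Then $\sigma^r-g^r\in\Sigma\cap L^\infty$ and $g^r\to0$ in $L^1$. If $\theta<\infty$, lemma \ref{lem:I}(d) ends the proof.

\smallskip\noindent{\bf Step 2. The case $b=\theta=\infty$.}
The function $\Psi(u)=I(u\be_1)$ is finite, convex and non-decreasing on $[0,\infty)$. By lemma \ref{lem:I}(a), $\Psi(\|v\|_\infty)\leq I(v)\leq\Psi(\|v\|_1)$. By the last assertion of lemma \ref{lem:transport}, there is $C_2$ independent of $r$ such that $\|g^r\|_1/C_2$ is at most the convolution of $(\|\sigma\|_\infty\mathbf 1_{F_r})\circ\Phi^{-1}$ with a probability density. Jensen's inequality gives
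\begin{equation}\label{eq:modular}
\int\Psi\big(\|g^r\|_1/C_2\big)\,d\cL^d\leq2\int_{\Omega\cap F_r}I(\sigma)\,d\cL^d\xrightarrow[r\to0]{}0\,.
\end{equation}
As $\Psi$ may grow arbitrarily fast, the constant $C_2$ matters. We remove it by averaging over well separated scales.

Fix $\delta\in(0,1)$ and an integer $k\geq2C_2/\delta$. Choose successively $\delta>r_1>\dots>r_k$ so that $\hI(\sigma^{r_j})\leq\hI(\mu)+\delta$ and
\[
\int\Psi\big(\|g^{r_j}\|_1/C_2\big)\,d\cL^d+\cL^d(F_{Cr_j})\,\Psi(A_j/C_2)\leq\frac1k,\qquad\text{where }A_j=\sum_{i<j}\sup\|g^{r_i}\|_1\,.
\]
This is possible by \eqref{eq:modular} and because $\cL^d(F)=0$. Put $\bar\sigma=\frac1k\sum_j\sigma^{r_j}$ and $\bar g=\frac1k\sum_jg^{r_j}$. If $j$ is the last index with $x\in F_{Cr_j}$, then
\[
\|\bar g(x)\|_1/\delta\leq\big(\|g^{r_j}(x)\|_1+A_j\big)/(2C_2)\,.
\]
By convexity, $\int\Psi(\|\bar g\|_1/\delta)\,d\cL^d\leq1$. The field $(1-\delta)(\bar\sigma-\bar g)$ belongs to $\Sigma\cap L^\infty$, and
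\[
\hI\big((1-\delta)(\bar\sigma-\bar g)\big)\leq(1-\delta)\hI(\bar\sigma)+\delta\,\hI\big(-(1-\delta)\bar g/\delta\big)\leq\hI(\mu)+2\delta\,.
\]
It converges to $\mu$ as $\delta\to0$.
\end{proof}

\section{Construction of streams in a cube and convexity}\label{sec:cube}

Let $0<M<b$ and $\ep>0$. We call a stream $h$ \emph{$(M,\ep)$-admissible} on a finite set of edges $E$ if
\[
|h(e)|\leq\max(t(e),M)+\ep\ \text{ for all }e\in E,\qquad\sum_{e\in E}\big(|h(e)|-t(e)\big)_+\leq\ep|E|\,.
\]
For $v\in(-M,M)^d$, let $A_L(v,M,\ep)$ be the event that $v+c$ is $(M,\ep)$-admissible on $\B_L$ for some circulation $c$ on $\B_L$. We define
\[
I_M(v)=\lim_{\ep\downarrow0}\ \inf_{L\geq1}\ -\frac1{L^d}\log\Prb\big(A_L(v,M,\ep)\big)\,,
\]
the limit being monotone. This quantity is non-increasing in $M$. The choice $c=0$ shows that
\begin{equation}\label{eq:IMbound}
0\leq I_M(v)\leq-\sum_i\log G([|v_i|,\infty))<\infty\,.
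\end{equation}
The goal of this section is the following comparison.

\begin{prop}\label{prop:cube}
For every $v\in(-b,b)^d$, we have $\lim_{M\uparrow b}I_M(v)\leq I(v)$.
\end{prop}

\subsection{Gluing cubes}

A \emph{tile} is a translate of $\B_L$ by a vector of $L\Z^d$, or the image of such a set in $\Z_n^d$.

\begin{lem}\label{lem:glue}
Let $V\subset(-M,M)^d$ be finite and let $\ep>0$. There are $L$ and $R$ with the following property. Let $g$ be a stream with $|g|\leq M$ on a finite set of edges $E$. Let $\mathcal T$ be a family of tiles $B\subset E$, each given with a vector $v^B\in V$ such that $|g-v^B|\leq\ep$ on $B$. Then, with probability at least
\[
G([M,\infty))^{|E\setminus\bigcup\mathcal T|}\ \prod_{B\in\mathcal T}\exp\big(-L^d(I_M(v^B)+\ep)\big)\,,
\]
there are circulations $c_B$ on the tiles $B\in\mathcal T$, with $|c_B|\leq R$, such that $g+\sum_Bc_B$ is $(M,2\ep)$-admissible on $E$.
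\end{lem}

\begin{proof}
Circulations on disjoint tiles add up, so $\Prb(A_{kL}(v,M,\ep))\geq\Prb(A_L(v,M,\ep))^{k^d}$. Passing to a common multiple, we find $L$ such that $\Prb(A_L(v,M,\ep))>\exp(-L^d(I_M(v)+\ep))$ for all $v\in V$. For $R$ large, this remains true if we also require $|c|\leq R$. We ask that the translated event occur in each tile, and that $t\geq M$ on the other edges of $E$. These events are independent, and together they imply the conclusion.
\end{proof}

\subsection{Convexity}

\begin{lem}\label{lem:convex}
The function $I_M$ is convex, hence continuous, on $(-M,M)^d$.
\end{lem}

\begin{proof}
Let $v=\alpha v^1+(1-\alpha)v^2$ with $\alpha\in(0,1)$. Put $p=v^1-v^2$ and choose a unit vector $k$ orthogonal to $p$. Let $\psi$ be the $1$-periodic function equal to $1-\alpha$ on $[0,\alpha)$ and to $-\alpha$ on $[\alpha,1)$. The field $\psi(k\cdot x/\sqrt N)\,p$ is divergence free, and its sum with $v$ takes the values $v^1$ and $v^2$ on alternate slabs.

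Let $w_N(e)$ be the flux of this field through the unit plaquette dual to the edge $e$ of $\Z^d$. By the divergence theorem, $w_N$ is a circulation. It is bounded, and $\psi$ has mean zero, so lemma \ref{lem:close} applies. Take $\eta=M-\max_j\|v^j\|_\infty$. Then $g=v+c_N$ satisfies $|g|\leq M$ on $\B_N$.

Fix $\ep>0$ and let $L$ be given by lemma \ref{lem:glue} for $V=\{v^1,v^2\}$. Since $\sum|c_N-w_N|=o(N^d)$, we have $|g-v^1|\leq\ep$ on a proportion at least $\alpha-o(1)$ of the tiles of $\B_N$, and $|g-v^2|\leq\ep$ on a further proportion $1-\alpha-o(1)$. Lemma \ref{lem:glue} gives
\[
-\frac1{N^d}\log\Prb\big(A_N(v,M,2\ep)\big)\leq\alpha I_M(v^1)+(1-\alpha)I_M(v^2)+\ep+o(1)\,.
\]
We let $N\to\infty$ and then $\ep\to0$.
\end{proof}

\subsection{Stationary streams}

Let $\cQ$ be the set of translation invariant laws $Q$ of pairs $(t,f)$ on the edges of $\Z^d$ such that, almost surely, $|f|\leq t$ and $f$ is a circulation. We write $\ent(Q)$ for the specific entropy of the law of $t$. When $t$ is integrable, $v(Q)\in\R^d$ is defined by $v(Q)_e=\E_Qf(e)$. The next lemma follows the usual proof of the variational principle for Gibbs measures.

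\begin{lem}\label{lem:ergodic}
For every $\xi\in\Theta$ there is an ergodic $Q\in\cQ$, under which $t$ is integrable, such that $\xi\cdot v(Q)-\ent(Q)\geq\Lambda(\xi)$.
\end{lem}

\begin{proof}
If $\xi=0$, take $t$ i.i.d.\ of law $G$ and $f=0$. Otherwise fix $\beta\in(\|\xi\|_\infty,\theta)$, and let $\ent_\beta$ be the specific entropy relative to the law $e^{\beta s-\ell(\beta)}dG(s)$. On the translation invariant laws with $|f|\leq t$, define
\[
\cF(Q)=\ent_\beta(Q)+\sum_{e\in\B_1}\E_Q\big[\beta t(e)-\xi_ef(e)\big]\,.
\]
The integrand is continuous and at least $(\beta-\|\xi\|_\infty)t(e)$. So $\cF$ is affine and lower semi-continuous, and its level sets are tight, hence compact. When $t$ is integrable, the change of reference measure gives
\begin{equation}\label{eq:free}
\cF(Q)=\ent(Q)-\xi\cdot v(Q)+d\,\ell(\beta)\,.
\end{equation}

On $\B_L$, sample $t$ from the law with density $\exp(X_L(\xi)-L^d\Lambda_L(\xi))$ with respect to $\Prb$, and let $f$ be a measurably chosen maximizer for $X_L(\xi)$. Under this law $t$ is integrable, and its relative entropy is the mean of $X_L(\xi)-L^d\Lambda_L(\xi)$. Put independent copies of $(t,f)$ on the tiles, and translate by a uniform vector of $\{0,\dots,L-1\}^d$. This defines an invariant law $Q_L$.

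By convexity of the relative entropy, $\ent(Q_L)\leq\xi\cdot v(Q_L)-\Lambda_L(\xi)$. Thus $\cF(Q_L)\leq d\,\ell(\beta)-\Lambda_L(\xi)$. The node law at the origin is a closed event of $Q_L$-probability at least $(1-1/L)^d$. So $(Q_L)$ has a limit point in $\cQ$, and $\min_\cQ\cF\leq d\,\ell(\beta)-\Lambda(\xi)$.

The minimizers of $\cF$ on $\cQ$ form a non-empty compact face of the convex set of invariant laws. By the Krein--Milman theorem this face has an extreme point, which is an ergodic law. We conclude by \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:cube}]
Let $I_b=\lim_{M\uparrow b}I_M$. This is a finite non-negative convex function on $(-b,b)^d$, with $I_b(0)=0$. Let $I_b^*(\xi)=\sup_{v\in(-b,b)^d}(\xi\cdot v-I_b(v))$, so that $I_b^*(0)=0$.

\smallskip\noindent{\bf Step 1. We prove that $\Lambda\leq I_b^*$ on $\Theta$.}
Let $\xi\in\Theta$, let $Q$ be given by lemma \ref{lem:ergodic}, and put $v=v(Q)$. Since $\ent(Q)<\infty$, we have $t\leq b$ a.s., and so $\|v\|_\infty\leq b$. Fix $s\in(0,1)$, $M\in(\|sv\|_\infty,b)$ and $\ep>0$.

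The circulation $w=s(f-v)$ is ergodic, integrable and centred. Apply the ergodic theorem to $w$ on the dilates of the boxes with rational corners, and to $(|w|-k)_+$ for integers $k$. It follows that, $Q$-a.s., the step field of $w$ rescaled by $1/N$ tends to $0$ weakly in $L^1((0,1)^d)$.

Let $c_N$ be given by lemma \ref{lem:close} with $\eta=\ep$. On each edge, $sv+c_N$ lies within $\ep$ of the segment joining $sv_e$ and $sf(e)$. Hence
\[
|sv+c_N|\leq\max(t,M)+\ep,\qquad\sum_{\B_N}\big(|sv+c_N|-t\big)_+\leq\sum_{\B_N}|c_N-w|=o(N^d)\,.
\]
Thus $Q(A_N(sv,M,\ep))\to1$. By \eqref{eq:entineq}, $I_b(sv)\leq I_M(sv)\leq\ent(Q)$. So $I_b^*(\xi)\geq s\,\xi\cdot v-\ent(Q)$, and we let $s\uparrow1$.

\smallskip\noindent{\bf Step 2. Conclusion.}
Let $v\in(-b,b)^d$ and let $\xi$ be a subgradient of $I_b$ at $v$. If $\theta<\infty$, then $b=\infty$, and \eqref{eq:IMbound} gives for all $u>0$
\[
I_b(v)+\xi\cdot(\pm u\be_i-v)\leq I_b(\pm u\be_i)\leq-\log G([u,\infty))\,.
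\]
By \eqref{eq:theta}, $\|\xi\|_\infty\leq\theta$. In all cases, then, $s\xi\in\Theta$ for $s\in(0,1)$. Step 1 and the convexity of $I_b^*$ yield
\[
I(v)\geq s\,\xi\cdot v-I_b^*(s\xi)\geq s\big(\xi\cdot v-I_b^*(\xi)\big)=s\,I_b(v)\,.
\]
We let $s\uparrow1$.
\end{proof}

\section{Large deviations for the streams in a domain}\label{sec:domain}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For $\xi\in C_c(\cX,\Theta)$, let $Y_n=n^d\max_{f\in\cS_n}\int\xi\cdot d\mu_n(f)$. Then
\[
\limsup_{n\to\infty}\frac1{n^d}\log\E\,e^{Y_n}\leq\int_\Omega\Lambda(\xi)\,d\cL^d\,.
\]
\end{prop}

\begin{proof}
We may assume that $\theta>0$, so that $\beta=\sup\|\xi\|_\infty<\theta$. Fix $L$. Call a tile \emph{inner} if it lies in $\Omega$ at $d_\infty$-distance more than $2/n$ from $\Gamma$. Admissible streams satisfy the node law in the inner tiles. So the inner tile $B$ with corner $z$ contributes to $Y_n$ at most
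\[
X_L^B(\xi(z))+\omega_n\sum_{e\in B}t(e)\,,
\]
where $X_L^B$ is the copy of $X_L$ in $B$, and $\omega_n\to0$ by uniform continuity of $\xi$. Each of the $O(n^{d-1})$ other edges of $E_n$ contributes at most $\beta t(e)$.

All these bounds are independent. Since $\beta<\theta$, the quantity $\log\E\exp(X_L(\zeta)+\omega\sum_{\B_L}t)$ tends to $L^d\Lambda_L(\zeta)$ as $\omega\to0$, uniformly for $\|\zeta\|_\infty\leq\beta$. By convergence of Riemann sums, the $\limsup$ is at most $\int_\Omega\Lambda_L(\xi)\,d\cL^d$. We let $L\to\infty$, using \eqref{eq:LambdaL} for domination.
\end{proof}

\subsection{Restoring the capacity constraint}

\begin{lem}\label{lem:repair}
Let $0<M<b$. There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, with the following property. For each $\delta\in(0,1/4)$ there is $\ep>0$ such that, for all $n$ and all compact sets $\cA\subset\cZ_n$,
\begin{multline*}
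\Prb\big(\text{some }h\in\cA\text{ is }(M,\ep)\text{-admissible on }E_n\big)\\
\leq e^{-|E_n|/\delta}+e^{\omega(\delta)|E_n|}\,\Prb\big(\exists f\in\cS_n,\ \exists h\in\cA:\ |f-(1-\delta)h|\leq\delta\big)\,.
\end{multline*}
\end{lem}

\begin{proof}
Choose $\eta\leq\delta\min(1,M/2)$ so small that $2\,G((0,\eta/\delta))^\delta\leq e^{-1/\delta}$, and put $\ep=\delta\eta$. Outside an event of probability at most $e^{-|E_n|/\delta}$, the set $W_1=\{e\in E_n:0<t(e)<\eta/\delta\}$ has at most $\delta|E_n|$ elements. Suppose that this is so, and that $h\in\cA$ is $(M,\ep)$-admissible.

Let $\bar t=\eta\lceil t/\eta\rceil$, and consider the polytope
\[
\big\{g\in\cZ_n:\ \eta\lfloor h/\eta\rfloor\leq g\leq\eta\lceil h/\eta\rceil\big\}\ni h\,.
\]
The incidence matrix of a directed graph is totally unimodular, so the vertices of this polytope take their values in $\eta\Z$ \cite[Chapter 19]{Schrijver}. The map $g\mapsto\sum(|g|-\bar t)_+$ is affine on the polytope, because the break points of each term lie in $\eta\Z$. Hence some vertex $h'$ satisfies
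\[
\sum(|h'|-\bar t)_+\leq\sum(|h|-\bar t)_+\leq\delta\eta|E_n|\,.
\]
Each non-zero term on the left is at least $\eta$. So $W_2=\{e:|h'(e)|>\bar t(e)\}$ has at most $\delta|E_n|$ elements.

Put $W=W_1\cup W_2$ and $f=(1-\delta)h'$. Outside $W$ we have $|h'|\leq\bar t\leq(1+\delta)t$. On $W$ we have $|h'|\leq\max(t,M)+2\eta\leq(1+\delta)\max(t,M)$. Thus $f$ is admissible for the capacities $t^W$, equal to $\max(t,M)$ on $W$ and to $t$ elsewhere. Also $|f-(1-\delta)h|\leq\delta$. Denoting by $H$ the event on the right hand side of the lemma, we have shown that $t^W\in H$.

The event $H$ is increasing. For a deterministic set $W$, the Harris inequality gives
\[
\Prb(H)\geq\Prb\big(t^W\in H,\ t\geq M\text{ on }W\big)\geq G([M,\infty))^{|W|}\,\Prb(t^W\in H)\,.
\]
We sum over the sets $W$ with $|W|\leq2\delta|E_n|$. This proves the lemma with
\[
\omega(\delta)=-2\delta\log(2\delta)-(1-2\delta)\log(1-2\delta)-2\delta\log G([M,\infty))\,.\qedhere
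\]
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Assume hypotheses \ref{h1} and \ref{h2}. Let $\mu\in\Sigma$ with $\hI(\mu)<\infty$, let $O$ be an open neighbourhood of $\mu$, and let $\gamma>0$. There is $R'<\infty$ such that
\[
\liminf_{n\to\infty}\frac1{n^d}\log\Prb\big(\exists f\in\cS_n:\ |f|\leq R',\ \mu_n(f)\in O\big)\geq-\hI(\mu)-\gamma\,.
\]
\end{prop}

\begin{proof}
By proposition \ref{prop:approx}, we may assume that $\mu=\sigma\cL^d$ with $M_0=\|\sigma\|_{L^\infty}<b$. By proposition \ref{prop:cube}, inequality \eqref{eq:IMbound} and dominated convergence, there is $M\in(M_0,b)$ such that $\int_\Omega I_M(\sigma)\,d\cL^d\leq\hI(\sigma)+\gamma/2$. Let $g_n$ be given by lemma \ref{lem:disc}.

Let $\delta>0$ be small, and let $\ep\leq\delta$ be such that lemma \ref{lem:repair} holds with $2\ep$. By lemma \ref{lem:convex}, there is a finite set $V\subset[-M_0,M_0]^d$ such that each $v$ in this cube has an approximation $v'\in V$ with $\|v-v'\|_\infty\leq\ep/2$ and $I_M(v')\leq I_M(v)+\ep$. Let $L$ and $R$ be given by lemma \ref{lem:glue}.

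For a tile $B$, let $\sigma^B$ be the mean of $\sigma$ over the corresponding cube of side $L/n$, and let $v^B\in V$ be its approximation. The step function with values $\sigma^B$ and the field $\widetilde g_n$ both converge to $\sigma$ in $L^1$. So the family $\mathcal T$ of the tiles $B\subset E_n$ on which $|g_n-v^B|\leq\ep$ covers all but $o(n^d)$ edges of $E_n$.

Let $\cA_n\subset\cZ_n$ be the set of the streams $g_n+\sum_{B\in\mathcal T}c_B$, where $c_B$ is a circulation on $B$ with $|c_B|\leq R$. By Jensen's inequality, $\sum_B(L/n)^dI_M(\sigma^B)\leq\int_\Omega I_M(\sigma)\,d\cL^d$. Lemma \ref{lem:glue} therefore shows that $\cA_n$ contains an $(M,2\ep)$-admissible stream with probability at least
\[
\exp\big(-n^d(\hI(\sigma)+\gamma/2+C\delta+o(1))\big)\,.
\]
If $\delta$ is small and $n$ is large, lemma \ref{lem:repair} then gives
\[
\Prb\big(\exists f\in\cS_n,\ \exists h\in\cA_n:\ |f-(1-\delta)h|\leq\delta\big)\geq\exp\big(-n^d(\hI(\sigma)+\gamma)\big)\,.
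\]
Such a stream $f$ is bounded by $R'=M+R+1$.

It remains to check that $\mu_n(f)\in O$. A constant stream $\zeta$ is a discrete gradient, so $\sum_e\zeta_ec_B(e)=0$. For $\xi\in C_0(\cX,\R^d)$, uniform continuity then gives $\int\xi\cdot d\mu_n(h)\to\int\xi\cdot d\mu$, uniformly over $h\in\cA_n$. Hence
\[
\Big|\int\xi\cdot d\mu_n(f)-\int\xi\cdot d\mu\Big|\leq C_{\xi,\sigma}\,\delta+o(1)\,.
\]
The set $O$ contains a neighbourhood of $\mu$ defined by finitely many $\xi$. So $\mu_n(f)\in O$ if $\delta$ was chosen small enough and $n$ is large.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:streams}]
The properties of $\widetilde I$ are in lemma \ref{lem:dual}, and the lower bound follows from proposition \ref{prop:lower}.

Let $K$ be compact, hence bounded in norm, and let $r<\inf_K\widetilde I$. Since $\Prb_n$ is subadditive, it suffices to find, for each $\mu\in K$, an open set $O\ni\mu$ with $\limsup n^{-d}\log\Prb_n(O\cap K)\leq-r$.

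If $\mu\in\Sigma$, lemma \ref{lem:dual} gives $\xi\in C_c(\cX,\Theta)$ such that $\mu$ belongs to $O=\{m:\int\xi\cdot dm>r+\int_\Omega\Lambda(\xi)\,d\cL^d\}$. We conclude by Markov's inequality and proposition \ref{prop:upper}.

If $\mu\notin\Sigma$, there is $\xi$ with $\int\xi\cdot d\mu=1$ which either has compact support outside $\overline\Omega$, or equals $\nabla\varphi$ with $\varphi\in C_c^\infty(\R^d\setminus F)$. Take $O=\{m:\int\xi\cdot dm>1/2\}$. Then $\Prb_n(O\cap K)=0$ for $n$ large, by \eqref{eq:taylor} in the second case.

Finally let $0<\beta<\theta$. Every $f\in\cS_n$ satisfies $\|\mu_n(f)\|\leq n^{-d}\sum_{E_n}t$, and
\begin{equation}\label{eq:tight}
\Prb\Big(\sum_{E_n}t\geq An^d\Big)\leq\exp\big(-\beta An^d+\ell(\beta)|E_n|\big)\,.
\end{equation}
Closed balls of $\cM$ are compact. Letting $A\to\infty$ extends the upper bound to closed sets.
\end{proof}

\section{Large deviation principle for the maximal flow}\label{sec:flow}

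In this section hypotheses \ref{h1} and \ref{h2} are in force. The function $J$ is convex and non-negative, and $J(0)=0$, so $J$ is non-decreasing. If $\theta>0$, then $\widetilde I$ is good. In that case $J$ is good too, and the infimum defining $J(\lambda)$ is attained when it is finite.

A shortest curve from $\overline{\Gamma^1}$ to $\overline{\Gamma^2}$ in $\overline\Omega$ meets $F$ only at its endpoints. Its tangent measure is a singular element of $\Sigma$, with flow $1$ and mass $d_\Omega$. Therefore
\begin{equation}\label{eq:pipe}
J(\lambda)\leq\theta\,d_\Omega\,\lambda\,.
\end{equation}
In particular $J\equiv0$ if $\theta=0$.

\begin{prop}\label{prop:tails}
For every $\lambda\geq0$,
\begin{equation}\label{eq:tailup}
\limsup_{n\to\infty}\frac1{n^d}\log\Prb(\phi_n\geq\lambda n^{d-1})\leq-J(\lambda)\,.
\end{equation}
For every $\lambda'<\lambda$ and $\gamma>0$, there is $R$ such that
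\begin{equation}\label{eq:taillow}
\liminf_{n\to\infty}\frac1{n^d}\log\Prb\big(\exists f\in\cS_n:\ |f|\leq R,\ \flow_n(f)>\lambda'n^{d-1}\big)\geq-J(\lambda)-\gamma\,.
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{eq:tailup} is trivial if $\theta=0$ or $\lambda=0$. Otherwise, let $0<\ep<\lambda$ and $A>0$. Suppose that $\phi_n\geq\lambda n^{d-1}$ and $\sum_{E_n}t\leq An^d$, with $n$ large. By \eqref{eq:flows}, the measure of a maximal stream lies in the closed set $\{\flow\geq\lambda-\ep\}$. By theorem \ref{thm:streams} and \eqref{eq:tight}, the $\limsup$ is at most $-J(\lambda-\ep)$. We conclude by lower semi-continuity.

Inequality \eqref{eq:taillow} follows from \eqref{eq:flows} and proposition \ref{prop:lower}, applied with $O=\{\flow>(\lambda+\lambda')/2\}$.
\end{proof}

\begin{prop}\label{prop:zero}
If $\theta>0$, then $\{I=0\}=\cW_\nu$, and $J(\lambda)=0$ if and only if $\lambda\leq\phi_\Omega$. Under the additional assumptions of theorem \ref{thm:CT}, $\phi_\Omega$ is the almost sure limit of $\phi_n/n^{d-1}$.
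\end{prop}

\begin{proof}
The set $\cW=\{I=0\}$ is compact and convex. Since the infimum defining $J$ is attained, $J(\lambda)=0$ if and only if $\lambda\leq\phi(\cW)$. Comparing proposition \ref{prop:tails} with theorem \ref{thm:CT}, we get $\phi(\cW)=\widetilde\phi_\Omega$ whenever both apply. It remains to prove that $\cW=\cW_\nu$.

Let $u$ be a unit vector. Take for $\Omega$ a box of height $s$ over a unit $(d-1)$-cube normal to $u$, and for $\Gamma^1,\Gamma^2$ its open bottom and top. For $v$ with $v\cdot u>0$, consider the segments parallel to $v$ that join $\Gamma^1$ to $\Gamma^2$. The field equal to $v$ on their union belongs to $\Sigma$ and has flow $(1-O(s))\,v\cdot u$. On the other hand, choosing for $\varphi_0$ a non-decreasing function of $x\cdot u$ on $\Omega$ gives $\phi(\cW)\leq\max_{v\in\cW}v\cdot u$. So $\phi(\cW)\to\max_{v\in\cW}v\cdot u$ as $s\to0$.

A flat cut gives $\widetilde\phi_\Omega\leq\nu(u)$. If $P$ is as in theorem \ref{thm:CT}, each of the above segments meets $\partial P\cap\Omega$. For $v\in\cW_\nu$ with $v\cdot u>0$, this gives
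\[
\int_{\partial P\cap\Omega}\nu(n_P)\,d\cH^{d-1}\geq\int_{\partial P\cap\Omega}|v\cdot n_P|\,d\cH^{d-1}\geq(1-O(s))\,v\cdot u\,.
\]
So $\widetilde\phi_\Omega\to\nu(u)$ as $s\to0$. Hence $\cW$ has support function $\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:flow}]
{\bf Step 1. Properties of $J$.}
We have $\kappa_\Omega>0$. To see this, take a curve that enters $\Omega$ through $\Gamma^1$ and leaves it through $\Gamma^2$, mollify its tangent measure, and restrict it to $\Omega$. By lemma \ref{lem:I}(b), $J$ is finite on $[0,b\kappa_\Omega)$, infinite on $(b\kappa_\Omega,\infty)$, and null on $[0,a\kappa_\Omega]$. Being convex and non-decreasing, it is right-continuous except possibly at $b\kappa_\Omega$. Proposition \ref{prop:tails} then gives (i). Assertion (iii) follows from proposition \ref{prop:zero} and \eqref{eq:pipe}.

Let $d_n$ be the graph distance from $\Gamma_n^1$ to $\Gamma_n^2$ in $E_n$. There are $d_n$ disjoint cutsets, so $d_n\phi_n\leq\sum_{E_n}t$. By the Arzelà--Ascoli theorem, $\liminf d_n/n\geq d_\Omega$. Combining \eqref{eq:tight} and \eqref{eq:taillow}, we get $J(\lambda)\geq\beta d_\Omega\lambda-d\,\ell(\beta)\cL^d(\Omega)$ for $0<\beta<\theta$. Together with \eqref{eq:pipe}, this proves (ii).

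\smallskip\noindent{\bf Step 2. Upper bound.}
Let $C_n\subset E_n$ be a cutset between $\Gamma_n^1$ and $\Gamma_n^2$ of minimal cardinality. By the max-flow min-cut theorem, $|C_n|$ is the maximal flow for the law $\delta_1$. For this law, $J$ is null on $[0,\kappa_\Omega]$ and infinite beyond. So proposition \ref{prop:tails} gives $|C_n|/n^{d-1}\to\kappa_\Omega$.

We return to $G$, for which $\phi_n\geq a|C_n|$ a.s. Let $K\subset[0,\infty)$ be closed. If $a\kappa_\Omega\in K$, then $\inf_K\widetilde J=0$ and there is nothing to prove. Otherwise, for $n$ large, $\phi_n/n^{d-1}$ avoids $K\cap[0,a\kappa_\Omega]$. We apply \eqref{eq:tailup} at the smallest point of the rest of $K$, if there is one.

\smallskip\noindent{\bf Step 3. Lower bound.}
Let $\lambda\geq a\kappa_\Omega$ with $J(\lambda)<\infty$, and let $\ep,\gamma>0$. Take $R$ from \eqref{eq:taillow} with $\lambda'=\lambda-\ep$, and a point $m\geq\min(R,b)$ of the support of $G$. Let $H_n$ be the event that the maximal flow exceeds $(\lambda-\ep)n^{d-1}$ once all the capacities on $C_n$ are replaced by $m$. This event does not depend on the capacities on $C_n$, and it a.s.\ contains the event in \eqref{eq:taillow}.

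On $H_n$, lower the capacities on $C_n$ from $m$ to $a$, one at a time. Each step decreases the maximal flow by at most $m$. For $n$ large, the final value is at most $a|C_n|<(\lambda+\ep)n^{d-1}$. So at some stage the maximal flow is within $\ep n^{d-1}$ of $\lambda n^{d-1}$.

Condition on the capacities outside $C_n$. The true capacities on $C_n$ are all within $\ep$ of their values at that stage with probability at least $c^{|C_n|}$, where $c=c(\ep,m)>0$. When this happens, $|\phi_n-\lambda n^{d-1}|\leq\ep n^{d-1}+\ep|C_n|$. Since $|C_n|=O(n^{d-1})$,
\[
\liminf_{n\to\infty}\frac1{n^d}\log\Prb\big(|\phi_n/n^{d-1}-\lambda|\leq(2+\kappa_\Omega)\ep\big)\geq-J(\lambda)-\gamma\,.
\]
As $\ep$ and $\gamma$ are arbitrary, the lower bound follows.
\end{proof}

\section{A source for which the principle fails}\label{sec:counter}

The source will be a union of small discs accumulating on a segment. The segment can supply a macroscopic flow at a bounded cost, while the discs cannot. The discretization of \cite{CTstream,DT} sees the segment only for some values of $n$.

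\begin{proof}[Proof of theorem \ref{thm:counter}]
Let $p=7/4$, so that the variables $t(e)^p$ are standard exponentials. Put
\[
\Omega=\Big\{x\in(-1,1)^3:\ x_2<\frac13+\frac{|x_1|}2\Big\},\qquad\Gamma^2=(-1,1)\times\{-1\}\times(-1,1)\,.
\]
Let $(q_j)_{j\geq2}$ be a dense sequence in $[-1/2,1/2]$, and let $\ep\in(0,1/10)$. With open balls, put
\[
z_j=\Big(2^{-j},\ \frac13+2^{-j-1},\ q_j\Big)\in\Gamma,\qquad\Gamma^1=\bigcup_{j\geq2}\Gamma\cap B(z_j,\ep2^{-j})\,.
\]
The relative boundary of $\Gamma^1$ consists of countably many circles and of the segment $F_0=\{(0,1/3)\}\times[-1/2,1/2]$. So hypothesis \ref{h1} holds. The constants below do not depend on $\ep$.

We use the coordinates $y_1=nx_1$ and $y_2=n(x_2-1/3)$. A vertex near $\Gamma^1$ lies outside $\Omega_n$ exactly when
\begin{equation}\label{eq:outside}
y_2\geq\frac32+\frac{|y_1|}2\,.
\end{equation}

\noindent{\bf Case $n\equiv1\pmod3$.}
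Here $y_2\in\frac23+\Z$. Consider the vertices with $y_1=0$, $y_2=2/3$ and $|x_3|\leq1/2$. By \eqref{eq:outside} they belong to $\Gamma_n$. They are at distance $2/(3n)$ from $F_0\subset\overline{\Gamma^1}$, so they belong to $\Gamma_n^1$. There are at least $n$ of them.

From each of them, run a lattice path down to $\Gamma_n^2$ in its own plane $\{x_3=\text{const}\}$. The path starts with a vertical step and follows the half-line of direction $(T,-1)$ within a bounded lattice distance, where $T$ is uniform on $[0,1/2]$. An edge at lattice distance $k$ from the starting point is used with probability at most $C/(1+k)$. Send $2n$ units of water along each path, and take the expectation. We obtain $f\in\cZ_n$ with $\flow_n(f)\geq2n^2$ and
\[
\sum|f|^p\leq Cn\cdot n^p\sum_{k\leq Cn}(1+k)^{1-p}\leq C_3n^3\,.
\]
Therefore
\begin{equation}\label{eq:case1}
\Prb(\phi_n\geq2n^2)\geq\Prb(f\in\cS_n)=\exp\Big(-\sum|f|^p\Big)\geq e^{-C_3n^3}\,.
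\end{equation}

\noindent{\bf Case $n\equiv2\pmod3$.}
Here $y_2\in\frac13+\Z$. By \eqref{eq:outside}, the vertices of $\Gamma_n$ near $\Gamma^1$ have $y_2\geq4/3$. On the $j$-th disc we have $y_2\leq n2^{-j}$. So only the $O(\log n)$ discs with $n2^{-j}>1/3$ contribute to $\Gamma_n^1$.

For these $j$, put $R_j=\ep2^{-j}n+2$. In lattice units, let $u_j$ be a $1/R_j$-Lipschitz function with values in $[0,1]$, equal to $1$ within distance $R_j$ of $z_j$ and to $0$ beyond distance $2R_j$. Then $u=\max_ju_j$ equals $1$ on $\Gamma_n^1$ and $0$ on $\Gamma_n^2$. Summation by parts gives $\phi_n\leq\sum_{E_n}t\,|\D u|$. The exponent conjugate to $p$ is $7/3$, and for $n$ large
\[
\sum|\D u|^{7/3}\leq C\sum_jR_j^{2/3}\leq C(\ep n)^{2/3}\,.
\]
By Hölder's inequality, $\phi_n^{7/4}\leq C(\ep n)^{1/2}\sum_{E_n}t^p$. Using $\E\,e^{t(e)^p/2}=2$, we get
\begin{equation}\label{eq:case2}
\Prb(\phi_n>n^2)\leq\Prb\Big(\sum_{E_n}t^p\geq c\,\ep^{-1/2}n^3\Big)\leq2^{|E_n|}\exp\big(-c\,\ep^{-1/2}n^3/2\big)\leq e^{-2C_3n^3}
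\end{equation}
for $n$ large, provided that $\ep$ is small enough.

\smallskip\noindent{\bf Conclusion.}
The closed set $[2,\infty)$ is contained in the open set $(1,\infty)$. So any large deviation principle at speed $n^3$ would imply
\[
\limsup_{n\to\infty}\frac1{n^3}\log\Prb(\phi_n\geq2n^2)\leq\liminf_{n\to\infty}\frac1{n^3}\log\Prb(\phi_n>n^2)\,.
\]
This contradicts \eqref{eq:case1} and \eqref{eq:case2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGS} R.~Basu, S.~Ganguly and A.~Sly. Upper tail large deviations in first passage percolation. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem{Bog} M.~E. Bogovskii. Solution of the first boundary value problem for an equation of continuity of an incompressible medium. \emph{Dokl. Akad. Nauk SSSR} 248, 1979.
\bibitem{CTlln} R.~Cerf and M.~Théret. Law of large numbers for the maximal flow through a domain of $\R^d$ in first passage percolation. \emph{Trans. Amer. Math. Soc.} 363, 2011. arXiv:0907.5504.
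\bibitem{CTup} R.~Cerf and M.~Théret. Upper large deviations for the maximal flow through a domain of $\R^d$ in first passage percolation. \emph{Ann. Appl. Probab.} 21:2075--2108, 2011.
\bibitem{CTstream} R.~Cerf and M.~Théret. Maximal stream and minimal cutset for first passage percolation through a domain of $\R^d$. \emph{Ann. Probab.} 42:1054--1120, 2014.
\bibitem{DT} B.~Dembin and M.~Théret. Large deviation principle for the streams and the maximal flow in first passage percolation. arXiv:2010.05526.
\bibitem{DTlower} B.~Dembin and M.~Théret. Large deviation principle for the cutsets and lower large deviation principle for the maximal flow in first passage percolation. arXiv:2102.11601.
\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. Second edition, De Gruyter, 2011.
\bibitem{GMP} P.~Gladbach, J.~Maas and L.~Portinale. Stochastic homogenisation of nonlinear minimum-cost flow problems. arXiv:2412.05217.
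\bibitem{Nozawa} R.~Nozawa. Max-flow min-cut theorem in an anisotropic network. \emph{Osaka J. Math.} 27, 1990.
\bibitem{Rock} R.~T. Rockafellar. Integrals which are convex functionals, II. \emph{Pacific J. Math.} 39, 1971.
\bibitem{RT} R.~Rossignol and M.~Théret. Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation. \emph{Ann. Inst. Henri Poincaré Probab. Stat.} 46, 2010. arXiv:0801.0967.
\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Theret} M.~Théret. Upper large deviations for the maximal flow in first passage percolation. \emph{Stochastic Process. Appl.} 117, 2007. arXiv:math/0607253.
\bibitem{Verges} J.~Verges. Large deviation principle at speed $n^d$ for the random metric in first-passage percolation. arXiv:2404.09589.
\end{thebibliography}

\end{document}
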